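\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\xt}{\check{x}}
\newcommand{\yt}{\check{y}}
\newcommand{\Vt}{\check{V}}
\newcommand{\Gt}{\check{\Gamma}}
\newcommand{\mf}{\mathrm{mf}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
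\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tw}{Tw}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Mirror symmetry for Milnor fibres via free products]{Homological mirror symmetry for Milnor fibres of curve singularities via free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Habermann's theorem on finite quotients of Milnor fibres of invertible curve singularities, which identifies their wrapped and compact Fukaya categories with the coherent and perfect derived categories of a nodal stacky curve. We cut the Milnor fibre along the locus where the two monomials have equal modulus. This exhibits the wrapped Fukaya category as a free product of two elementary pieces, and one explicit matrix factorisation does the same for the mirror. All types of polynomial and all admissible groups are treated at once.
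\end{abstract}
\maketitle

\section{Introduction}
Let $A=\left(\begin{smallmatrix}p&a\\ b&q\end{smallmatrix}\right)$ be an integer matrix with $p,q\geq 2$ and $a,b\in\{0,1\}$. Its rows define a polynomial $\w$, and its columns define the \emph{Berglund--H\"ubsch transpose} $\check\w$:
\begin{align*}
\w=x^py^a+x^by^q,\qquad \check{\w}=\xt^p\yt^b+\xt^a\yt^q .
\end{align*}
These are the \emph{invertible} polynomials in two variables (\cite{KS}), of Brieskorn--Pham, chain or loop type according as $a+b$ is $0$, $1$ or $2$. The weights $\alpha,\beta$ of $x,y$ are defined by
\begin{align}\label{weights}
p\alpha+a\beta=b\alpha+q\beta=1,
\end{align}
and lie in $(0,\frac12]$. As in \cite{Hab}, we assume throughout that $\w$ is of \emph{log general type}, meaning that $\alpha+\beta<1$. This excludes only $x^2+y^2$.

The \emph{maximal symmetry group} of $\w$ is
\begin{align*}
\Gamma_\w=\{(t_1,t_2)\in(\C^*)^2\mid t_1^pt_2^a=t_1^bt_2^q\},
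\end{align*}
and a subgroup $\Gamma\subseteq\Gamma_\w$ is \emph{admissible} if it contains the identity component. If $\Gamma$ has index $\ell$, then the \emph{dual group} $\Gt=\Hom(\Gamma_\w/\Gamma,\C^*)$ is cyclic of order $\ell$. It acts on the Milnor fibre $\Vt=\check\w^{-1}(1)$ by $(\xt,\yt)\mapsto(\zeta\xt,\zeta^{-1}\yt)$, where $\zeta^\ell=1$. This action preserves the form
\begin{align*}
\Omega=\operatorname{Res}\frac{d\xt\wedge d\yt}{\check\w-1},
\end{align*}
which defines the standard grading of $\Vt$, and hence of $\Vt/\Gt$.

On the B--side, let $\Gamma$ act on a third variable $z$ in such a way that $\W=\w+xyz$ is semi-invariant. A conjecture of Lekili and Ueda (\cite{LU}, in the form of \cite[Conjecture 2]{Hab}) identifies the wrapped Fukaya category of $\Vt/\Gt$ with the category $\mf(\A^3,\Gamma,\W)$ of equivariant matrix factorisations. By Orlov's theorem, the latter is the derived category of the stacky curve
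\begin{align*}
Z_{\w,\Gamma}=\big[\big(\W^{-1}(0)\setminus\{0\}\big)/\Gamma\big].
\end{align*}
The corresponding statement for the compact Fukaya category was proved for $x^3+y^2$ in \cite{LPer}, and for $\Gamma=\Gamma_\w$ in \cite{HabInv} by deformation theory. The general result is due to Habermann, and our purpose is to give a simpler proof of it.

\begin{mthm}[{\cite[Theorem 1]{Hab}}]\label{main}
For every $\w$ as above and every admissible $\Gamma\subseteq\Gamma_\w$, the group $\Gt$ acts freely on $\Vt$, and
\begin{align*}
\cF(\Vt/\Gt)&\simeq\perf Z_{\w,\Gamma},\\
\cW(\Vt/\Gt)&\simeq D^b\Coh(Z_{\w,\Gamma})
\end{align*}
as $\Z$-graded pre-triangulated $A_\infty$-categories over $\C$.
\end{mthm}

The proof in \cite{Hab} first extends the Auslander order method of \cite{BD} and \cite{LP} to cycles of gerbes over weighted projective lines. For each type of polynomial, it then presents $Z_{\w,\Gamma}$ as such a cycle and computes the permutations which glue its mirror out of annuli. Finally, it identifies this mirror with $\Vt/\Gt$ using the vanishing cycles of \cite{HS}. The statement about $\cF$ relies, through \cite{LP}, on the classification of objects in \cite{HKK}.

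None of these steps is needed here. We cut $\Vt/\Gt$ into two halves along the arcs on which the monomials of $\check\w$ have equal modulus. A Reeb chord between these arcs visits the halves alternately, so the algebra of chords is a free product. It is therefore enough to define a mirror functor on each half, with no compatibility to check beyond agreement on objects. The arcs are sent to twists of the Koszul factorisation of the $z$-axis. Its endomorphisms form a Clifford algebra over $\C[z]$, which is the same free product. This gives the conjecture in its original form.

\begin{mthm}\label{wrapped}
There is a quasi-equivalence $\Phi:\cW(\Vt/\Gt)\rightarrow\mf(\A^3,\Gamma,\W)$.
\end{mthm}

Taking the cone of $z$ on these arcs produces closed curves, from which we obtain:

\begin{mthm}\label{compact}
The category $\cF(\Vt/\Gt)$ consists precisely of the Ext-finite objects of $\cW(\Vt/\Gt)$, and is generated by embedded exact circles.
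\end{mthm}

Two general results are used, each concerning only one side of the mirror: the description of Fukaya categories of surfaces by arcs (Theorem \ref{HKKthm}), and Orlov's theorem (Theorem \ref{Orlov}). Both also appear in \cite{Hab}, where the second serves to relate Theorem \ref{main} to the conjecture. Otherwise we need only standard homological algebra.

Apart from \cite{Hab}, the closest earlier work is that of Cho, Choa and Jeong \cite{CCJ}. They view $\Vt$ as a cover of a partially compactified pair of pants, and prove the $\Z/2$-graded analogue of Theorem \ref{wrapped} for the orbifold quotient of $\Vt$ by its full diagonal symmetry group. Their functor counts holomorphic polygons on Seidel's immersed curve (\cite{SeiGenus}). We use the same cover and the same normal form of $\W$, and the circles in Theorem \ref{compact} are lifts of that curve. The cover is also the starting point of Gammage's $\Z/2$-graded approach in all dimensions \cite{Gam}, and mirror symmetry for the pair of pants and its cyclic covers goes back to \cite{AAEKO}. The free product is an elementary instance of the gluing of Fukaya categories in \cite{DK}, \cite{HKK}, \cite{Nad} and \cite{GPS}, and the correspondence between a $p$-gon and the factorisations of $x^p$ is the basis of \cite{DK}. What we add is the observation that this one cut, together with formula \eqref{delta} below, gives the whole of Theorem \ref{main}.

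\begin{rmk}
We do not reprove \cite[Theorems 2 and 3]{Hab}, which concern arbitrary chains and cycles of stacky curves.
\end{rmk}

\subsection{Structure of paper}
Sections \ref{Bside} and \ref{Aside} describe generators on the B-- and A--sides. Theorem \ref{wrapped} is proved in Section \ref{functor}, and Theorems \ref{compact} and \ref{main} in Section \ref{perfect}. Appendix \ref{appendix} contains a general lemma on free products.

\subsection{Conventions}
The ground field is $\C$. Signs follow \cite{SeiBook}, so a dg-category has $\mu^1(c)=(-1)^{|c|}dc$ and $\mu^2(c',c)=(-1)^{|c|}c'c$. We write $\hom$ for a morphism complex and $\Hom^*$ for its cohomology. Generation is with respect to shifts, cones and summands, and Fukaya categories are closed under these operations. An object $M$ is \emph{Ext-finite} if $\Hom^*(M,N)$ has finite total dimension for every $N$.

Let $L$ be the character group of $\Gamma$, and let $\vec x,\vec y,\vec z,\vec w\in L$ be the characters of $x,y,z,\W$, so that $\vec x+\vec y+\vec z=\vec w$. Restriction to the identity component gives a homomorphism $\deg:L\rightarrow\mathbb{Q}$, which we normalise by $\deg\vec w=1$. Then $\vec x,\vec y,\vec z$ have the positive degrees $\alpha$, $\beta$, $1-\alpha-\beta$. The group $G=L/\Z\vec w$ is finite. We fix a representative in $L$ of each of its elements, and `$\chi\in G$' refers to these representatives.

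\section{Matrix factorisations}\label{Bside}
After the equivariant substitution $z\mapsto z-ax^{p-1}-by^{q-1}$, we have
\begin{align*}
\W=xyz+f(x)+g(y),\qquad f=(1-a)x^p,\quad g=(1-b)y^q.
\end{align*}
Write $f_n$ and $g_n$ for the coefficients of $f$ and $g$, and put $S=\C[x,y,z]$ and $R=S/(\W)$.

An object of $\mf=\mf(\A^3,\Gamma,\W)$ is a finitely generated free $S$-module, graded by the group $(\Z\oplus L)/\Z(2,-\vec w)$, with an endomorphism $\delta$ of degree $(1,0)$ such that $\delta^2=\W$. The space $\hom^n(M,N(\chi))$ consists of the $S$-linear maps $M\rightarrow N$ of degree $(n,\chi)$, and the differential is the graded commutator with $\delta$. Thus $M(\vec w)=M[2]$, and
\begin{align}\label{total}
\bigoplus_{\chi\in G}\hom(M,N(\chi))=\Hom_S(M,N).
\end{align}
We use the following case of Orlov's theorem. See \cite{BFK} for its extension to dg-categories and to grading groups of rank one.

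\begin{thm}[{\cite[Section 3]{Orl}}]\label{Orlov}
The cokernel functor identifies $H^0\mf$ with the singularity category of $R$, that is, the bounded derived category of finitely generated $L$-graded $R$-modules modulo perfect complexes. Since $\vec x,\vec y,\vec z$ have positive degree and sum to $\vec w$, there is also a quasi-equivalence $\mf\simeq D^b\Coh(Z_{\w,\Gamma})$.
\end{thm}

Let $\theta_1,\theta_2$ be exterior variables of degrees $(-1,\vec x)$ and $(-1,\vec y)$, and let $\partial_1,\partial_2$ be the corresponding contractions. For parameters $s,t$ of degrees $(0,\vec x)$ and $(0,\vec y)$, consider the operator
\begin{align}\label{delta}
\begin{split}
\delta(s,t)={}&(x-s)\partial_1+\Big(\frac{f(x)-f(s)}{x-s}+yz\Big)\theta_1\\
&+(y-t)\partial_2+\Big(\frac{g(y)-g(t)}{y-t}+sz\Big)\theta_2.
\end{split}
\end{align}
This is the usual factorisation by divided differences (cf.\ \cite{Dyc}), and it satisfies
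\begin{align}\label{square}
\delta(s,t)^2=\W-f(s)-g(t)-stz.
\end{align}
We define
\begin{align*}
\bK&=\big(S\otimes\Lambda(\theta_1,\theta_2),\ \delta(0,0)\big),\\
\bP&=\big(S\otimes\Lambda(\theta_2),\ y\partial_2+(xz+g/y)\theta_2\big)\quad\text{if }a=1,\\
\bQ&=\big(S\otimes\Lambda(\theta_1),\ x\partial_1+(yz+f/x)\theta_1\big)\quad\text{if }b=1.
\end{align*}
In the singularity category, these Koszul factorisations correspond to the modules $\C[z]$, $\C[x,z]$ and $\C[y,z]$ (\cite[Section 2]{Dyc}). Statements about $\bP$ are to be ignored when $a=0$, and those about $\bQ$ when $b=0$.

We will twice use a standard observation. Every object of the singularity category is represented by a module $M$. If a homogeneous $r\in S$ acts by zero on this object, then the cone of $r$ splits. By induction, if $r_1,\dots,r_k$ all act by zero, then $M$ is a summand of its Koszul complex on $r_1,\dots,r_k$. The cohomology of that complex is annihilated by each $r_i$, so
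\begin{align}\label{koszul}
M\text{ lies in the subcategory generated by modules over }R/(r_1,\dots,r_k).
\end{align}

\begin{lem}\label{generation}
The twists of $\bK$, $\bP$ and $\bQ$ generate $\mf$.
\end{lem}
\begin{proof}
Differentiating $\delta^2=\W$ with respect to $z$ shows that $xy$ acts null-homotopically on every object. By \eqref{koszul}, the modules over $R/(xy)$ generate. Any such module $M$ is an extension of $M/yM$, a module over $\C[x,z]/(f)$, by $yM$, a module over $\C[y,z]/(g)$. If $a=0$, filter the first by powers of $x$, and if $b=0$, filter the second by powers of $y$. Each subquotient is now a module over one of the polynomial rings corresponding to $\bK$, $\bP$ and $\bQ$, and so has a finite resolution by sums of twists of that ring.
\end{proof}

There are no mixed terms in $s$ and $t$ in \eqref{delta}, so we may write
\begin{align*}
\delta(s,t)=\delta(0,0)+\sum_{n\geq1}\xi_ns^n+\sum_{n\geq1}\eta_nt^n,
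\end{align*}
with $\xi_n\in\hom^1(\bK,\bK(-n\vec x))$ and $\eta_n\in\hom^1(\bK,\bK(-n\vec y))$. In particular,
\begin{align*}
\xi_1=-\partial_1+(f/x^2)\theta_1+z\theta_2,\qquad \eta_1=-\partial_2+(g/y^2)\theta_2.
\end{align*}
The coefficients of $s^n$, $t^n$ and $st$ in \eqref{square} give
\begin{align}\label{relations}
d\xi_n+\sum_{i+j=n}\xi_i\xi_j=-f_n,\qquad d\eta_n+\sum_{i+j=n}\eta_i\eta_j=-g_n,\qquad \xi_1\eta_1+\eta_1\xi_1=-z.
\end{align}

\begin{lem}\label{words}
The alternating words $1,\ \xi_1,\ \eta_1,\ \xi_1\eta_1,\ \eta_1\xi_1,\ \xi_1\eta_1\xi_1,\dots$ form a $\C$-basis of the cohomology of $\End_S(\bK)$.
\end{lem}
\begin{proof}
Let $\varepsilon:\bK\rightarrow\C[z]$ be the map which sets $x,y,\theta_1,\theta_2$ to zero. The entries of $\delta(0,0)$ lie in $(x,y)$, so composition with $\varepsilon$ is a surjective chain map from $\End_S(\bK)$ to $\Hom_S(\bK,\C[z])$ with the zero differential. Its kernel is acyclic. Indeed, decompose a cycle in the kernel by exterior degree in the target. Since $x\partial_1+y\partial_2$ resolves $\C[z]$, the lowest component has the form $(x\partial_1+y\partial_2)\circ h$. Subtracting $dh$ raises the lowest degree, and after at most three steps nothing is left.

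The map sends $1,\xi_1,\eta_1,\xi_1\eta_1$ to $\varepsilon,-\varepsilon\partial_1,-\varepsilon\partial_2,\varepsilon\partial_1\partial_2$, so these four classes are a $\C[z]$-basis of the cohomology. Now consider
\begin{align*}
E=\C\langle\xi_1,\eta_1\rangle/(\xi_1^2+f_2,\ \eta_1^2+g_2),
\end{align*}
which has the alternating words as a basis. The element $e=\xi_1\eta_1+\eta_1\xi_1$ is central in $E$, and the same four words span $E$ over $\C[e]$. By \eqref{relations}, there is a homomorphism from $E$ to the cohomology with $e\mapsto-z$. It takes a spanning family to a basis, and so is an isomorphism.
\end{proof}

\section{The wrapped Fukaya category}\label{Aside}
In this section, we recall the model of \cite{HKK}, which is also the one used in \cite{LP} and \cite{Hab}, and apply it to $\Vt/\Gt$.

\subsection{Arcs and boundary paths}
Let $\Sigma$ be a punctured Riemann surface with a nowhere vanishing holomorphic one-form $\Omega$, and remove a small disc about each puncture. A \emph{grading} of a curve $\gamma$ is a continuous function $\varphi$ with $\Omega(\gamma')\in e^{i\pi\varphi}\R$, and the shift $[1]$ adds $1$ to $\varphi$.

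Consider finitely many disjoint graded arcs which cut $\Sigma$ into \emph{polygons}. These are discs whose boundary alternates between arcs, called sides, and intervals in $\partial\Sigma$, called corners. A \emph{boundary path} $c:M\rightarrow N$ is a non-constant path in $\partial\Sigma$ which runs anticlockwise about a puncture, from an end of the arc $M$ to an end of the arc $N$. It may pass other ends and wind several times. To find its degree $|c|$, continue the grading of $M$ along $c$ through lines transverse to $\partial\Sigma$, and subtract the grading of $N$.

\begin{thm}[{\cite[Sections 3 and 4.1]{HKK}}]\label{HKKthm}
Suppose that each polygon has at least three sides.
\begin{enumerate}
\item The arcs generate $\cW(\Sigma)$, and span the following strictly unital $A_\infty$-category. The identities and boundary paths are a basis of the morphisms. If $c'c$ is the concatenation of two paths, then $\mu^2(c',c)=(-1)^{|c|}c'c$. If $c_1,\dots,c_n$ are the successive corners of an immersed polygon with sides among the arcs, then
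\begin{align*}
\mu^n(c_n,\dots,c_2,c_1c)=(-1)^{|c|}c,\qquad \mu^n(cc_n,c_{n-1},\dots,c_1)=c,
\end{align*}
where $c$ is an identity, or a path for which the concatenation exists. All other operations on paths vanish.
\item Let $c,c':M\rightarrow N$ be paths of degree zero which start at different ends of $M$ and finish at different ends of $N$. Then the two objects $\Cone(c\pm c')$ represent the graded closed curve $M\cup c\cup N\cup c'$, with its two rank one local systems of holonomy in $\{1,-1\}$.
\end{enumerate}
\end{thm}

\begin{rmk}\label{bigons}
We also allow bigons, provided that no two share a side. The sides of a bigon are isotopic, so deleting one side of each leaves a collection as in the theorem. Restoring a side merely duplicates an object up to shift, and the two corners are the isomorphisms between the copies. The description above then holds as stated, with $n=2$ allowed.
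\end{rmk}

\subsection{Cutting the Milnor fibre}
From now on, $\Sigma=\Vt/\Gt$. The monomials $u=\xt^p\yt^b$ and $v=\xt^a\yt^q$ satisfy $u+v=1$ on $\Vt$.

\begin{lem}\label{cover}
The group $\Gt$ acts freely on $\Vt$. Over $\C\setminus\{0,1\}$, the map $u:\Sigma\rightarrow\C$ is a Galois cover with group $G$, whose monodromies about $0$ and $1$ are $\vec x$ and $\vec y$. If $a=1$, then nothing lies over $0$. If $a=0$, then the preimage of a small disc about $0$ is a union of discs, each branched to order $p$. The same holds at $1$, with $b,q$ in place of $a,p$.
\end{lem}
\begin{proof}
A non-trivial element of $\Gt$ fixes only the origin of $\C^2$, which is not in $\Vt$.

The map $(u,v):(\C^*)^2\rightarrow(\C^*)^2$ is a covering with group $\Z^2/\langle(p,a),(b,q)\rangle$, where the basis of $\Z^2$ is given by the loops about $u=0$ and $v=0$. The character group of $\Gamma_\w$ is $\Z^2/\Z(p-b,a-q)$, and $L$ is its quotient by a subgroup of order $\ell$. Hence $\kappa=(p-b,a-q)/\ell$ is integral and $L=\Z^2/\Z\kappa$. The generator $(e^{2\pi i/\ell},e^{-2\pi i/\ell})$ of $\Gt$ is the deck transformation $\kappa$. Dividing by it leaves a covering with group $\Z^2/\langle(p,a),(b,q),\kappa\rangle=G$, which we restrict to the line $u+v=1$.

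If $a=1$, then $u=0$ forces $v=0$, which is impossible on $\Vt$. If $a=0$, then over $|u|<1$ the curve $\Vt$ is given by $\yt^q=1-u$ and $\xt^p=u\yt^{-b}$. This is a union of discs branched to order $p$. The group $\Gt$ permutes them freely, since it permutes their centres freely. The point $1$ is symmetric.
\end{proof}

Over the slit plane $\C\setminus((-\infty,0]\cup[1,\infty))$, the cover is a union of sheets. We label by $\chi$ the translate by $\chi$ of the sheet containing the points with $\xt,\yt>0$. On the sheet $\chi$, with principal values of the arguments, define the following arcs (see Figure \ref{picture}):
\begin{itemize}
\item $K_\chi$ is the line $|u|=|v|$, that is, $\operatorname{Re}u=\frac12$;
\item $P_\chi$ is the edge $\arg u=\pi$, if $a=1$;
\item $Q_\chi$ is the edge $\arg v=\pi$, if $b=1$.
\end{itemize}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9]
\draw (0,0) circle (2);
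\draw[blue,thick] (0,-2)--(0,2);
\draw[blue,thick] (-2,0)--(-0.95,0);
\draw[blue,thick] (0.95,0)--(2,0);
\draw (-0.7,0) circle (0.25);
\draw (0.7,0) circle (0.25);
\node at (-0.7,0) {\scriptsize $0$};
\node at (0.7,0) {\scriptsize $1$};
\node at (0.3,1.2) {$K$};
\node at (-1.45,0.3) {$P$};
\node at (1.45,-0.3) {$Q$};
\draw[->] (265:2.25) arc (265:95:2.25);
\draw[->] (85:2.25) arc (85:-85:2.25);
\node at (-2.55,0) {$\xi$};
\node at (2.55,0) {$\eta$};
\end{tikzpicture}
\caption{The arcs in the $u$-plane for $a=b=1$. If $a=0$, the hole at $0$ is filled by a branch point and $P$ is absent, and similarly for $b=0$.}
\label{picture}
\end{figure}

The $K_\chi$ cut $\Sigma$ into the halves $\Sigma_-=\{\operatorname{Re}u\leq\frac12\}$ and $\Sigma_+=\{\operatorname{Re}u\geq\frac12\}$. If $a=0$, then $\Sigma_-$ is a union of $p$-gons. If $a=1$, then the $P_\chi$ cut it into triangles with sides $P_{\chi-\vec x},P_\chi,K_\chi$, one in each sheet. The half $\Sigma_+$ is symmetric. Since $\w\neq x^2+y^2$, bigons occur in at most one half, so Theorem \ref{HKKthm} and Remark \ref{bigons} apply.

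To grade the arcs, put $\sigma=u/v$. Since $d\log u\wedge d\log v=\det A\cdot d\log\xt\wedge d\log\yt$, we have, up to a real constant,
\begin{align}\label{form}
\Omega=\xt\yt\,\frac{du}{uv}=\xt\yt\ d\log\sigma .
\end{align}
By \eqref{weights}, $\xt\yt$ is a branch of $u^\alpha v^\beta$. Hence, for $\chi\in L$, the function
\begin{align*}
\varphi_\chi=\tfrac1\pi(\alpha\arg u+\beta\arg v)+2\deg\chi
\end{align*}
is a branch of $\frac1\pi\arg(\xt\yt)$ on the sheet $\chi$. The form $d\log\sigma$ is imaginary on $K_\chi$, and real on $P_\chi$ and $Q_\chi$. We therefore grade $K_\chi$ by $\varphi_\chi+\frac12$, and $P_\chi$ and $Q_\chi$ by $\varphi_\chi$. As on the B--side, adding $\vec w$ to $\chi$ is then the shift $[2]$. An even shift introduces no signs, so we pass freely between indices in $L$ and their representatives.

\subsection{Computation of the wrapped Fukaya category}
Let $\cC$ be the $A_\infty$-category of the arcs $K_\chi,P_\chi,Q_\chi$ with $\chi\in G$. Near $u=\infty$, boundary paths run clockwise in the $u$-plane. Let $\xi$ denote any path which crosses $\Sigma_-$ once, from the bottom end of one $K$-arc to the top end of the next. Let $\eta$ denote any path which crosses $\Sigma_+$ once, from a top end to a bottom end. If $a=1$, then a $P$-arc divides $\xi$ as $\xi''\xi'$, and there is also a path $x$ whose projection winds once about $u=0$.

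The paths in $\Sigma_-$ have the following endpoints and degrees:
\begin{align}\label{table}
\begin{array}{c|cccc}
&\xi&\xi'&\xi''&x\\ \hline
\text{endpoints}&K_\chi\to K_{\chi-\vec x}&K_\chi\to P_{\chi-\vec x}&P_\chi\to K_\chi&P_{\chi-\vec x}\to P_\chi\\
\text{degree}&1&1&0&0
\end{array}
\end{align}
Indeed, along each path the function $\varphi_\chi$ of the source continues to that of the target. By \eqref{form}, the degree may thus be computed with $d\log\sigma$, for which the $K$-arcs have grading $\frac12$ and the $P$-arcs grading $0$. At $u=\infty$ this form is regular and non-zero, so each quarter turn adds $\frac12$. At $u=0$ it is real on the radial lines of the coordinate $\sigma$, so turning adds nothing. Exchanging $u$ and $v$ gives the same table for $\Sigma_+$, with $\eta,Q,y$ in place of $\xi,P,x$.

Let $\cC_\pm$ consist of the arcs in $\Sigma_\pm$, with morphisms spanned by the identities and the paths in $\Sigma_\pm$. The common objects of $\cC_-$ and $\cC_+$ are the $K_\chi$.

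\begin{lem}\label{free}
The $\cC_\pm$ are $A_\infty$-subcategories of $\cC$, and $H^*\cC$ is the free product of $H^*\cC_-$ and $H^*\cC_+$. For each $\chi$, the alternating words in $\xi$ and $\eta$ form a basis of $\bigoplus_{\psi\in G}\Hom^*(K_\chi,K_\psi)$.
\end{lem}
\begin{proof}
Up to sign, the output of a non-zero operation is an identity, a concatenation of inputs, or part of an input. This gives the first claim. In $\Sigma_-$, paths leave the $K$-arcs at the bottom and arrive at the top, while in $\Sigma_+$ they do the opposite. So every composable sequence of paths taken alternately from the two halves concatenates to a boundary path. Conversely, cutting at the ends of the $K$-arcs writes each boundary path uniquely in this form. This proves the other two claims.
\end{proof}

\section{The mirror functor}\label{functor}
We now define a functor on each half, before combining the two to establish Theorem \ref{wrapped}.

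\begin{lem}\label{halves}
There are strictly unital $A_\infty$-functors $F_\pm:\cC_\pm\rightarrow\mf$ which send $K_\chi,P_\chi,Q_\chi$ to $\bK(\chi),\bP(\chi),\bQ(\chi)$, and which on cohomology send each $\xi$ to $\pm\xi_1$ and each $\eta$ to $\pm\eta_1$.
\end{lem}
\begin{proof}
Suppose first that $a=0$. The only paths in $\Sigma_-$ are the $\xi$, and no two of them concatenate. An immersed polygon with these corners has no arc in its interior, so is one of the $p$-gons. The only non-zero operation on paths in $\cC_-$ is therefore $\mu^p(\xi,\dots,\xi)=\id$. Define $F_-^n(\xi,\dots,\xi)=\xi_n$. All inputs are odd, so the $A_\infty$-functor equations read
\begin{align*}
-d\xi_n-\sum_{i+j=n}\xi_i\xi_j=\begin{cases}\id&n=p,\\ 0&n\neq p.\end{cases}
\end{align*}
This is the first identity in \eqref{relations}.

Suppose now that $a=1$, so that $f=0$. Let $\cP\subseteq\cC_-$ be the full subcategory on the $P_\chi$. Its morphisms are the powers of $x$, and it has no higher products, because every immersed polygon has a corner at $u=\infty$. Hence $P_\chi\mapsto\bP(\chi)$ and $x\mapsto x$ define a dg-functor $\cP\rightarrow\mf$, which extends to the category $\Tw\cP$ of twisted complexes.

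The triangle with corners $x,\xi'',\xi'$ gives three products $\mu^3$ equal to identities. These say that $\xi''$ and $\xi'$ define isomorphisms
\begin{align}\label{triangle}
\Cone(x:P_{\chi-\vec x}\rightarrow P_\chi)\simeq K_\chi
\end{align}
in $\Tw\cC_-$, inverse to each other up to sign. Replacing each $K_\chi$ by this cone gives an $A_\infty$-functor $\cC_-\rightarrow\Tw\cP$, which can be taken strictly unital (\cite[Section 2]{SeiBook}). On cohomology, and up to sign, it sends $\xi''$ to the inclusion into the cone and $\xi'$ to the projection from it. The image of the cone in $\mf$ is the twist by $\chi$ of
\begin{align*}
\big(S\otimes\Lambda(\theta_1,\theta_2),\ x\partial_1+y\partial_2+(xz+g/y)\theta_2\big),
\end{align*}
and the image of $\xi=\xi''\xi'$ is $\pm\partial_1$. Conjugation by $1+z\theta_1\theta_2$ fixes the $\theta_i$, and sends $\partial_1$ to $\partial_1-z\theta_2=-\xi_1$ and $\partial_2$ to $\partial_2+z\theta_1$. It therefore identifies this factorisation with $\bK$, and we obtain $F_-$.

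The functor $F_+$ is constructed in the same way. If $b=0$, use the $\eta_n$. If $b=1$, the cone of $y$ on $\bQ$ is already $\bK$, and $\partial_2=-\eta_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wrapped}]
By Lemmas \ref{free} and \ref{extension}, there is an $A_\infty$-functor $\cC\rightarrow\mf$ which agrees with $F_\pm$ on cohomology. It extends to $\Phi:\cW(\Sigma)\rightarrow\mf$, whose image generates by Lemma \ref{generation}. It remains to show that $\Phi$ is cohomologically full and faithful on the arcs. For arcs $M$ and $N$, put
\begin{align*}
D^n(M,N)=H^n\Cone\big(\hom(M,N)\rightarrow\hom(\Phi M,\Phi N)\big).
\end{align*}
By \eqref{total}, the functor takes the basis of Lemma \ref{free} to that of Lemma \ref{words}, up to signs. Hence $D^*(K_\chi,K_\psi)=0$ for all $\chi$ and $\psi$.

For the other arcs, let $M,N$ stand for any of the letters $K,P,Q$. We claim that, for fixed $n$,
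\begin{align}\label{bounded}
D^n(M_\chi,N_\psi)=0\quad\text{when }\deg(\psi-\chi)\ll0.
\end{align}
To see this, assign to a morphism $M_\chi\rightarrow N_\psi$ of degree $m$ the number $m+2\deg(\psi-\chi)$. It is additive under composition and independent of representatives. On the A--side it is non-negative, by \eqref{table} and $\alpha,\beta\leq\frac12$. On the B--side it is bounded below, because \eqref{total} is finitely generated over $S$ and the variables have positive degree. This proves the claim.

The triangle \eqref{triangle} now gives
\begin{align*}
D^n(K_\chi,P_\psi)\simeq D^n(K_\chi,P_{\psi-\vec x})\simeq D^n(K_\chi,P_{\psi-2\vec x})\simeq\cdots,
\end{align*}
and these groups vanish by \eqref{bounded}. The same holds for $Q_\psi$, so $D^*(K_\chi,N_\psi)=0$ for every arc $N_\psi$. Applying \eqref{triangle} in the first variable then gives $D^n(P_\chi,N_\psi)\simeq D^n(P_{\chi+k\vec x},N_\psi)$, which vanishes for large $k$. The same argument applies to $Q_\chi$.
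\end{proof}

\section{Characterisation of Ext-finite objects}\label{perfect}
A quasi-equivalence preserves Ext-finiteness, so it remains to identify the Ext-finite objects of the three categories involved.

\subsection{Ext-finite objects on the B--side}
Both parts of the following lemma are well known.

\begin{lem}\label{finite}
\leavevmode
\begin{enumerate}
\item An object of $D^b\Coh(Z_{\w,\Gamma})$ is Ext-finite if and only if it is perfect.
\item Every Ext-finite object of $\mf$ lies in the subcategory generated by the twists of $\Cone(z:\bK\rightarrow\bK(\vec z))$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Perfect complexes are Ext-finite because $Z_{\w,\Gamma}$ is a proper Deligne--Mumford stack over $\C$. Conversely, for a point $i:\Spec\C\rightarrow Z_{\w,\Gamma}$, the space $\Hom^*(M,i_*\C)$ is dual to the cohomology of the derived fibre $i^*M$. If this is always finite-dimensional, then $M$ has a finite minimal free resolution at every closed point of an \'etale atlas, and so is perfect.

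(2) If $M$ is Ext-finite, then $\End_S(M)$ has finite-dimensional cohomology by \eqref{total}. Since $x,y,z$ have positive degree, some power of each acts by zero on $M$. By \eqref{koszul}, $M$ is generated by modules of finite length, and hence by twists of $R/(x,y,z)$. This module is the cone of $z$ on $\C[z]$.
\end{proof}

\subsection{Ext-finite objects on the A--side}
The category $\cF(\Sigma)\subseteq\cW(\Sigma)$ is generated by graded closed curves with local systems. The proof below shows that it does not matter whether one allows immersed curves or only embedded exact ones.

\begin{proof}[Proof of Theorem \ref{compact}]
A closed curve meets each generating arc in finitely many points, so its Floer cohomology with that arc is finite-dimensional. Hence every object of $\cF(\Sigma)$ is Ext-finite.

For the converse, consider the paths $\eta\xi$ and $\xi\eta$ as morphisms of degree zero from $K_\chi$ to $K_{\chi-\vec x-\vec y}[2]=K_{\chi+\vec z}$. The first joins the bottom ends of these arcs, and the second their top ends. By Theorem \ref{HKKthm}(2), both objects $\Cone(\eta\xi\pm\xi\eta)$ are represented by a closed curve $C_\chi$. By Lemma \ref{halves} and the last identity in \eqref{relations}, $\Phi$ sends one of the morphisms $\eta\xi\pm\xi\eta$ to $z$ or $-z$. Theorem \ref{wrapped} and Lemma \ref{finite}(2) now show that every Ext-finite object lies in the subcategory generated by the $C_\chi$.

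Finally, the elements $\vec x$, $\vec y$ and $\vec x+\vec y$ are non-zero in $G$, since their degrees lie in $(0,1)$. Between them, the two paths meet the bottom ends of the $K$-arcs indexed by $\chi$, $\chi-\vec y$, $\chi-\vec x-\vec y$, and the top ends of those indexed by $\chi$, $\chi-\vec x$, $\chi-\vec x-\vec y$. These six points are distinct, so $C_\chi$ is embedded. It crosses $K_{\chi-\vec x}$ once, or twice in the same direction if $\vec x=\vec y$ in $G$. It is therefore homologically non-trivial, and so isotopic to an exact circle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The action is free by Lemma \ref{cover}. Theorems \ref{wrapped} and \ref{Orlov} give $\cW(\Sigma)\simeq D^b\Coh(Z_{\w,\Gamma})$. By Theorem \ref{compact} and Lemma \ref{finite}(1), restricting to Ext-finite objects gives $\cF(\Sigma)\simeq\perf Z_{\w,\Gamma}$.
\end{proof}

\appendix
\section{Free products}\label{appendix}
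The material in this appendix is standard, and we include the argument for completeness.

Let $\cA_-$ and $\cA_+$ be dg-categories which have some objects in common, and whose identities are non-zero in cohomology. Their \emph{free product} $\cA_-*\cA_+$ is the pushout over the category which has the common objects, and only multiples of identities as morphisms. Choose subcomplexes $\overline{\cA}_\pm$ complementary to the identities. The morphism complexes of $\cA_-*\cA_+$ are the direct sums of the identities and the composable tensor products whose factors come alternately from $\overline{\cA}_-$ and $\overline{\cA}_+$. The K\"unneth formula therefore gives
\begin{align}\label{kunneth}
H^*(\cA_-*\cA_+)=H^*\cA_-*H^*\cA_+.
\end{align}

\begin{lem}\label{extension}
Let $\cC$ be a strictly unital $A_\infty$-category with $\mu^1=0$ and non-zero identities. Let $\cC_\pm\subseteq\cC$ be $A_\infty$-subcategories for which $H^*\cC_-*H^*\cC_+\rightarrow H^*\cC$ is an isomorphism. If $F_\pm:\cC_\pm\rightarrow\cD$ are strictly unital $A_\infty$-functors to a dg-category which agree on common objects, then there is an $A_\infty$-functor $F:\cC\rightarrow\cD$ such that $H^*F$ restricts to $H^*F_\pm$.
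\end{lem}
\begin{proof}
For $\cA=\cC$ or $\cC_\pm$, let $U\cA$ be the enveloping dg-category (cf.\ \cite{Pos}). Given a homogeneous basis of the morphisms which contains the identities, it is freely generated by symbols $[c_n|\dots|c_1]$, one for each composable sequence of non-identity basis elements. Its differential is determined by requiring $(c_n,\dots,c_1)\mapsto[c_n|\dots|c_1]$ to be a strictly unital $A_\infty$-functor $\iota:\cA\rightarrow U\cA$. Thus dg-functors $U\cA\rightarrow\cD$ are the same as strictly unital $A_\infty$-functors $\cA\rightarrow\cD$.

The functor $\iota$ is a quasi-isomorphism. To see this, filter $U\cA$ by the total number of letters. The part with at most one letter is $\cA$. On the associated graded, the differential only splits a symbol in two. The summand belonging to a fixed word of $n$ letters is then a tensor product of $n-1$ acyclic two-term complexes, and so is acyclic for $n\geq2$.

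By \eqref{kunneth} and the hypothesis, the dg-functor $j:U\cC_-*U\cC_+\rightarrow U\cC$ is consequently a quasi-isomorphism. It has an $A_\infty$-inverse $j'$ up to homotopy (\cite[Corollary 1.14]{SeiBook}). The functors $F_\pm$ induce a dg-functor $F':U\cC_-*U\cC_+\rightarrow\cD$, and we take $F=F'\circ j'\circ\iota$.
\end{proof}

\end{document}
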